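\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Stab{\operatorname{Stab}}
\def\Comm{\operatorname{Comm}}
\def\B{\mathbf{B}}
\def\PB{\mathbf{P}}
\def\K{\mathbf{K}}
\def\U{\mathbf{U}}
\def\M{\mathcal{M}^*}
\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}
\def\z{\mathbf{z}}

\begin{document}
\title{Automorphisms of normal subgroups of braid groups on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\Sigma$ be a surface with $\chi(\Sigma)<-1$, orientable or not, of finite or infinite type, and let $n\ge2$. We prove that every automorphism of a normal subgroup of $\B_n(\Sigma)$ containing $\sigma_1^2$ is induced by a homeomorphism, unless the subgroup is free. The same holds for isomorphisms between such subgroups. In particular $\Aut(\PB_n(\Sigma))\simeq\Aut(\B_n(\Sigma))\simeq\M_n(\Sigma)$ for all these surfaces.
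\end{abstract}
\maketitle

\section{Introduction}
A {\em surface} is a connected, second countable $2$-manifold without boundary. It may be non-orientable, and it may be of infinite type, in which case we put $\chi=-\infty$. We call it {\em hyperbolic} if $\chi<0$ and, following An \cite{An}, {\em generic} if $\chi<-1$. A {\em puncture} is an isolated planar end.

Let $\Sigma$ be hyperbolic, fix marked points $\z=\{z_1,\dots,z_n\}$, and put $S=\Sigma\setminus\z$ and $\pi=\pi_1(\Sigma)$. We write $\PB_n(\Sigma)\subset\B_n(\Sigma)$ for the pure and full braid groups, $\M(\cdot)$ for the group of isotopy classes of all homeomorphisms, and $\M_n(\Sigma)$ for the stabilizer of $\z$ in $\M(S)$. Braids are regarded as mapping classes through Birman's sequence
\[
1\longrightarrow\B_n(\Sigma)\longrightarrow\M_n(\Sigma)\longrightarrow\M(\Sigma)\longrightarrow1 .
\]
Let $\sigma_1$ be a half twist, and let $\K_n(\Sigma)$ be the normal closure of $\sigma_1^2$ in $\B_n(\Sigma)$. Following each strand separately gives Goldberg's sequence \cite{Go}
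\[
1\longrightarrow\K_n(\Sigma)\longrightarrow\PB_n(\Sigma)\xrightarrow{\ \iota=(p_1,\dots,p_n)\ }\pi^n\longrightarrow1 .
\]
Thus the normal subgroups of $\B_n(\Sigma)$ containing $\sigma_1^2$ correspond to the normal subgroups of $\pi\wr\mathbf{S}_n$. There are uncountably many. They include the fundamental groups $\iota^{-1}(H^n)$, $H\lhd\pi$, of the orbit configuration spaces of all regular covers of $\Sigma$; see \cite{CKX}. We determine their automorphism groups when $\Sigma$ is generic.

\subsection{Previous results}
Irmak, Ivanov and McCarthy \cite{IIM} treated the braid groups of closed orientable surfaces with $n\ge3$. Our starting point is the following extension.

\begin{thm}[An \cite{An}]\label{thm:An}
If $\Sigma$ is generic, orientable and of finite type and $n\ge2$, then $\Aut(\PB_n(\Sigma))\simeq\Aut(\B_n(\Sigma))\simeq\M_n(\Sigma)$.
\end{thm}

Chen \cite{Ch} gave a cohomological proof in genus at least two. Kida and Yamagata \cite{KY} extended the result to finite index subgroups for closed orientable surfaces. Closed non-orientable surfaces were considered by Zhang \cite{Zh}; see the comments in \cite{An}. In infinite type, the automorphisms of the mapping class groups themselves were found by Bavard, Dowdall and Rafi \cite{BDR}.

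For subgroups of infinite index, the closest results are those of Brendle and Margalit \cite{BM} and McLeay \cite{ML}. They concern orientable surfaces of finite type, and subgroups that are normal in the whole mapping class group and contain elements of small support. For the braid group of a closed surface of genus $g>0$, McLeay's theorem applies when $g\ge4$ and $n\ge5$.

\subsection{Results}
Our main theorem asks for normality only in the braid group, and holds for all $n\ge 2$.

\begin{thm}\label{thm:main}
Let $\Sigma,\Sigma'$ be generic surfaces and $n,m\ge2$. Let $G\lhd\B_n(\Sigma)$ and $G'\lhd\B_m(\Sigma')$ be normal subgroups that contain $\sigma_1^2$ and are not free. Then every isomorphism $\phi:G\to G'$ is conjugation by a homeomorphism $f:S\to S'$, which is unique up to isotopy.

Moreover $f(\z)=\z'$, unless $G=\K_n(\Sigma)$ or $G=\K_{n+1}(\Sigma\cup\{p\})$ for a puncture $p$ of $\Sigma$.
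\end{thm}

The only free group excluded here is $\K_2(\Sigma)$. It has automorphisms that send $\sigma_1^2$ to an element that is not a Dehn twist, so it must be excluded.

\begin{cor}\label{cor:normal}
Let $\Sigma$ be generic, $n\ge2$, and $\sigma_1^2\in G\lhd\B_n(\Sigma)$. Then $\Aut(G)$ is the normalizer of $G$ in $\M(S)$ if and only if $G$ is not free. In particular $\Aut(\K_n(\Sigma))\simeq\M_n(\Sigma)$ for $n\ge3$.
\end{cor}

\begin{cor}\label{cor:braid}
For every generic surface $\Sigma$ and every $n\ge2$,
\begin{gather*}
\Aut(\PB_n(\Sigma))\simeq\Aut(\B_n(\Sigma))\simeq\M_n(\Sigma),\\
\Out(\PB_n(\Sigma))\simeq\mathbf{S}_n\times\M(\Sigma),\qquad\Out(\B_n(\Sigma))\simeq\M(\Sigma).
\end{gather*}
Among such pairs, each of $\PB_n(\Sigma)$ and $\B_n(\Sigma)$ determines $(\Sigma,n)$.
\end{cor}

\begin{rmk}[higher powers]
One cannot replace $\sigma_1^2$ by an arbitrary power. Let $n=2$ and let $\Sigma$ be orientable of finite type. By \cite[Theorem~1.1]{CMM}, suitable powers of $\sigma_1^2$ and of a braid that is pseudo-Anosov outside the support of $\sigma_1$ normally generate an infinite free product of copies of $\mathbf{F}_\infty\times\Z$. This group is not free, and inverting the center of one factor is not induced by a homeomorphism. We do not know whether the automorphisms of every freely indecomposable normal subgroup of $\B_n(\Sigma)$ are induced by homeomorphisms.
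\end{rmk}

Section~2 characterizes certain twists algebraically, by a variant of the centralizer method of \cite{IIM,An}. Section~3 reduces the theorem to two propositions. The first, proved in Section~4, says that an isomorphism preserving the twists about arcs with given ends is geometric. Its proof uses cohomology in place of a complex of curves, since $G$ may have very few commuting elements. The second says that such twists are preserved. It is proved in Section~5 for $n\ge3$ and in Section~6 for $n=2$.

\section{Braid groups and mapping class groups}
\subsection{Pushing subgroups and arcs}
We use three standard facts about the fundamental group of a hyperbolic surface. The commensurator of a nontrivial cyclic subgroup is cyclic. A nontrivial finitely generated normal subgroup has finite index. Finally, for a suitable complete hyperbolic metric, which we always use, every nontrivial subnormal subgroup has the whole circle as its limit set.

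\begin{lem}\label{lem:commute}
Let $U$ be such a group, normal in a group $E$, and let $L\ne1$ be subnormal in $U$. An element of $E$ that centralizes $L$ centralizes $U$. If $A,B\subset E$ are commuting subgroups normalized by $L$, then one of them centralizes $U$.
\end{lem}
\begin{proof}
A nontrivial subgroup of $U$ normalized by a nonabelian one is nonabelian, and so has trivial centralizer in $U$. If $x$ centralizes $L$ and $u\in U$ normalizes $L$, then $[x,u]\in U$ centralizes $L$ and is trivial. The first claim follows by induction. If the second failed, $A\cap U\supset[A,L]$ and $B\cap U\supset[B,L]$ would be commuting nonabelian subgroups of $U$.
\end{proof}

If $q$ is a puncture of $Y$ and $Y\cup\{q\}$ is hyperbolic, let $\U_q=\pi_1(Y\cup\{q\},q)\subset\M(Y)$ be the pushing subgroup. In the stabilizer of $q$ it is normal and has trivial centralizer \cite{Ep}. We write $\U_i$ for $\U_{z_i}$.

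An {\em arc} is an isotopy class of simple arcs of $S$ joining two distinct punctures of $S$. Its {\em twists} $t_\alpha^{\pm1}$ are the Dehn twists about the boundary of its neighborhood. Let $K_{qr}=\U_q\cap\U_r$ be the group generated by the twists of the arcs with ends $q,r$. The group $\U_q$ is transitive on these arcs, with stabilizers $\langle t_\alpha\rangle$. Hence two arcs that have a marked end and are homotopic in $\Sigma$ lie in one $\K_n(\Sigma)$-orbit.

Suppose $n=2$. Then $\K_2(\Sigma)$ is the fundamental group of the universal cover of $\Sigma$ minus the preimage of $z_2$. It has a free basis consisting of one twist for each element of the set $\Omega$ of homotopy classes of paths between $z_1$ and $z_2$. This is also true when $\Sigma$ is an annulus or a M\"obius band. A base arc identifies $\Omega$ with $\pi$, so that $\U_1$ and $\U_2$ act by left and right translations.

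\begin{lem}\label{lem:faithful}
For hyperbolic $\Sigma$, the kernel of the action of $\M_2(\Sigma)$ on $\Omega$ is $\K_2(\Sigma)$. For $n\ge2$, the centralizer of $\K_n(\Sigma)$ in $\M(S)$ is trivial.
\end{lem}
\begin{proof}
An element of the kernel commutes with the left translations, so it fixes $z_1$ and acts trivially on $\pi_1(\Sigma,z_1)$. It is then a pure braid \cite{Ep} with trivial image in $\pi^2$. For the second claim, apply the first to $S\cup\{z_1,z_2\}$ and note that $K_{z_1z_2}$ is centerless.
\end{proof}

\subsection{Large subgroups and patches}
For the rest of this section, $\Sigma$ is generic, $n\ge2$, and $G$ is {\em large}, meaning that $G\lhd\B_n(\Sigma)$ and $G\supsetneq\K_n(\Sigma)$. We call $G$ {\em pure} if $G\subset\PB_n(\Sigma)$. Let $H_1\lhd\pi$ consist of the $g$ with $(g,1,\dots,1)\in\iota(G\cap\PB_n(\Sigma))$. Taking commutators in $\pi\wr\mathbf{S}_n$ gives
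\begin{equation}\label{eq:H}
[p_i(G\cap\PB_n(\Sigma)),\pi]\subset H_1,\qquad\text{and}\quad[\pi,\pi]\subset H_1\ \text{ if $G$ is not pure.}
\end{equation}
So $H_1\ne1$. The twists about $n-1$ nested discs, together with a push of the largest disc along an orientation-preserving loop of $H_1$, generate a subgroup $\Z^n\subset G$. No abelian subgroup of $\B_n(\Sigma)$ has larger rank, since $\PB_n(\Sigma)$ is an iterated extension of $n$ hyperbolic surface groups. Recall also that $\B_n(\Sigma)$ is torsion-free.

A {\em core} is an isotopy class of simple closed curves of $\Sigma$ bounding neither a disc nor a M\"obius band. It is {\em small} if it is one-sided or peripheral. A {\em band} is a regular neighborhood of a core, except that for a peripheral core we take the punctured disc it bounds. A {\em $j$-disc} or {\em $j$-band} is a disc or band containing $j$ marked points, up to isotopy relative to $\z$. A {\em patch} is a $j$-disc with $j\ge2$ or a $j$-band with $j\ge1$.

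For a patch $N$, let $\PB(N)\subset\PB_n(\Sigma)$ be its pure braid group and $\Stab(N)$ its stabilizer in $G$. Let $\tau_N\in\PB(N)$ be the Dehn twist about $\partial N$, or the product of opposite twists if $\partial N$ has two components. The components of $S\setminus\partial N$ are the {\em pieces} of $N$. A piece is {\em inactive} if it is a $2$-disc, a $1$-band, or a piece outside a band that has no marked point. Otherwise it is {\em active}. Let $G_Y$ be the group of elements of $G$ supported in the piece $Y$.

\begin{lem}\label{lem:pieces}
Suppose that $G$ contains a nontrivial power of $\tau_N$. Then $\Stab(N)$ acts on each inactive piece through a finite group, and the kernel of its action on all pieces is $G\cap\langle\tau_N\rangle$. If $Y$ is active, the image of $G_Y$ in $\M(Y)$ contains a nontrivial normal subgroup of some $\U_q$.
\end{lem}
\begin{proof}
The interiors of $2$-discs and $1$-bands have finite mapping class groups. A braid is trivial in $\M(\Sigma)$, so it acts trivially on the other inactive pieces, and it is a power of $\tau_N$ if it is a multitwist about $\partial N$.

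If $Y$ is the inside of $N$, use the twists of the arcs in $N$ with two given marked ends. Outside a disc, push the disc along the orientation-preserving loops of $H_1$. Outside a band with core $a$, push a marked point along the loops of that side lying in $H_1$. By \eqref{eq:H} these include the commutators $[a^k,g]$ for some $k\ne0$.
\end{proof}

For $1\ne y\in G$, let $\Comm(y)$ be the commensurator of $\langle y\rangle$ in $G$. Write $y\sim y'$ if $\langle y\rangle\cap\langle y'\rangle\ne1$. We need the following parts of Nielsen--Thurston theory \cite{BLM,Mc,Kr}.
\begin{itemize}
\item Some power of $y$ is a product of pseudo-Anosov maps and powers of Dehn twists with disjoint supports.
\item $\Comm(y)$ permutes these supports. The stabilizer of a pseudo-Anosov support acts on it through a virtually cyclic group.
\item High powers of independent pseudo-Anosov maps generate a free group.
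\item Pushing a point along a filling loop is pseudo-Anosov.
\end{itemize}
For non-orientable surfaces these follow from the orientation cover; see \cite{Wu,St}. They extend to infinite type by exhaustion, as braids have compact support. In particular $\Comm(y)=\Stab(N)$ if $y\sim\tau_N$.

Call $y$ {\em special} if $\Comm(y)$ contains $\Z^n$ and, for every finite index subgroup $E\subset\Comm(y)$, the centralizer of $[E,E]$ in $G$ is cyclic.

\begin{lem}\label{lem:special}
If $y$ is special, then $y\sim\tau_N$ for a unique patch $N$. Conversely, if $y\sim\tau_N$, and if $\Sigma\setminus N$ is connected or $\z\subset N$, then $y$ is special.
\end{lem}
\begin{proof}
Let $y$ be special, and replace it by a power as above. Suppose it has a pseudo-Anosov support $W$. For a suitable $E$, the group $[E,E]$ acts trivially on $W$, and so commutes with everything supported in $W$. Choose a mapping class $h$ supported in $W$ so that $F=\langle y^k,h\rangle$ is free of rank two for some $k$. The group $[F,F]$ lies in the normal closures in $F$ of both generators, so it consists of braids supported in $W$. Then $[y^k,[F,F]]$ is a nonabelian subgroup of $G$ supported in $W$, a contradiction.

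So $y$ is a multitwist. Its curves that bound a disc, a punctured disc or a M\"obius band of $\Sigma$ bound patches. The others fall into families that are parallel in $\Sigma$, and the exponents in each family add up to zero because $y$ is a braid. Thus $y$ is a product of powers of independent elements $\tau_{N_1},\dots,\tau_{N_l}$, all centralized by a finite index subgroup $E\subset\Comm(y)$. Since $E$ contains an abelian group of the maximal rank $n$, each $\tau_{N_i}$ has a power in $G$. Hence $l=1$.

For the converse, let $N$ contain $j$ marked points. If $N$ is a disc, we have already constructed a suitable $\Z^n$. If $N$ is a band, take $y$, $j-1$ nested disc twists in $N$, and a group $\Z^{n-j}$ built outside $N$ by the same construction.

By Lemma~\ref{lem:pieces}, for each active $Y$ the image of $[E,E]\cap G_Y$ contains a nontrivial subnormal subgroup of some $\U_q$. This subgroup has full limit set, so it contains pseudo-Anosov maps of arbitrarily large finite type subsurfaces of $Y$. The centralizer of $[E,E]$ therefore preserves every active piece, and hence $N$. It is virtually cyclic by Lemmas~\ref{lem:commute} and~\ref{lem:pieces}, and it is torsion-free, so it is cyclic.
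\end{proof}

Call $N$ {\em special} if $G$ contains a special power of $\tau_N$. Let $Z(N)$ consist of the elements of $\Stab(N)$ that centralize a finite index subgroup of $\Stab(N)$. Such an element fixes each marked point $z_i$ outside $N$, because it commutes with an element of $\U_i$ that lies in no other $\U_j$. Lemma~\ref{lem:commute} now gives
\[
Z(N)=\begin{cases}
G\cap\langle\text{the half twist in }N\rangle&\text{if $N$ is a $2$-disc;}\\
G\cap\langle\text{the push along the core}\rangle&\text{if $N$ is a small $1$-band;}\\
G\cap\langle\tau_N\rangle&\text{if $N$ is a $2$-band, $n=2$ and $G$ is pure.}
\end{cases}
\]
An isomorphism between large subgroups preserves the maximal abelian rank $n$. It therefore induces a bijection between their special patches, compatible with $\Stab$ and $Z$.

\subsection{Patches of rank two}
Let $N$ be a $2$-band such that $G$ contains a nontrivial power of $\tau_N$. The group $\PB(N)$ is an extension of $\Z^2$ by the infinitely generated free group $\K_2(N)$, and $\tau_N$ is central in it. Hence $G\cap\PB(N)$ is finitely generated if and only if it has finite index in $\PB(N)$, that is, if and only if the core has a nontrivial power in $H_1$.

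We say that $1\neq y\in\Stab(N)$ {\em escapes} if $\Comm(y)\not\subset\Stab(N)$.

\begin{lem}\label{lem:escape}
Let $N$ be a $3$-disc or a $2$-band, with $G\cap\PB(N)$ of finite index in $\PB(N)$. If $N$ is a disc or is small, the escaping elements of $G\cap\PB(N)$ form finitely many classes under $\sim$ and conjugation, and two of them that commute satisfy $y\sim y'$. Otherwise there are commuting escaping elements $y\not\sim y'$.
\end{lem}
\begin{proof}
In the first case, either $y\sim\tau_{N_1}$ for a $2$-disc or $1$-band $N_1\subset N$, or $\partial N$ is the outermost boundary curve of the supports of $y$, and then $y$ does not escape. There are finitely many orbits of patches $N_1$, and the boundaries of any two of them intersect.

In the second case, take powers of the pushes of the two marked points along parallel cores. Each commutes with pushes of the other point along loops of $H_1$ that leave $N$.
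\end{proof}

For a small $2$-band $N$, let $\Lambda_k\subset\PB(N)$ be the preimage of $(k\Z)^2$. It is generated by the twists about the $2$-discs in $N$ and the $k$-th powers of the pushes in the $1$-bands in $N$. We call these the {\em twists} and {\em pushes} of $\Lambda_k$, and consider their conjugacy classes in $\Lambda_k$ up to inversion.

\begin{lem}\label{lem:local}
The images of these classes in the abelianization of $\Lambda_k$ are as follows.
\begin{enumerate}
\item If the core is peripheral, there are $k+2$ classes and they form a basis.
\item If it is one-sided and $k$ is odd, the twists are exactly the classes of finite order.
\item If it is one-sided and $k$ is even, there are $k+4$ classes, all of infinite order, spanning $\Z^{k+2}$. The twists are exactly the classes that have coefficient $\pm2$ in a primitive linear relation omitting some class.
\end{enumerate}
\end{lem}
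\begin{proof}
In (1), $\Lambda_k$ is the fundamental group of the complement of the $k+2$ lines $uv(u^k-v^k)=0$ in $\mathbb{C}^2$, and the classes are the meridians. In (2), pushing a $2$-disc $k$ times along the core inverts its twist, while the pushes survive in $\Z^2$.

In (3), write the M\"obius band as $\mathbb{C}^*/\langle c\rangle$ with $c(u)=e^{2\pi i/k}/\bar u$. Then $\Lambda_k$ is the fundamental group of $\{(u,v)\in(\mathbb{C}^*)^2: v\ne c^j(u)\text{ for all }j\}$. The winding numbers of $u$, $v$ and the $v-c^j(u)$ identify its abelianization with $\Z^{k+2}$. Let $x,y,t_j$ be the dual basis, so that the $t_j$ are the twists. Let $T_0$ and $T_1$ be the sums of the $t_j$ over even and odd $j$. A push moves one coordinate around the unit circle while the other rests inside or outside it. So the pushes are
\[
v_0=x,\quad v_1=x+T_0+T_1,\quad h_0=y+T_0,\quad h_1=y+T_1,
\]
and the relations are $\lambda(v_1-v_0)+\mu(h_0-h_1)=(\lambda+\mu)T_0+(\lambda-\mu)T_1$. Up to sign, the primitive ones that omit a class have $(\lambda,\mu)=(1,0),(0,1),(1,\pm1)$.
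\end{proof}

\section{Automorphism groups of normal subgroups}
The following two propositions will be proved in the remaining sections.

\begin{prop}\label{prop:core}
Let $X$ be a hyperbolic surface with two marked points. Let $G\subset\M_2(X)$ be a subgroup that contains, for $i=1,2$, a normal subgroup of $\U_i$ properly containing $\K_2(X)$. Let $G'\subset\M_2(X')$ be of the same kind. If an isomorphism $\phi:G\to G'$ maps the set of twists of arcs between the marked points onto the corresponding set for $X'$, then $\phi$ is conjugation by a homeomorphism $X\to X'$ respecting the marked points.
\end{prop}

Call a pair $\{q,r\}$ of punctures of $S$, and any arc joining them, {\em admissible} if $K_{qr}\subset G$. Two marked points form an admissible pair, and two punctures of $\Sigma$ do not. A pair $\{z_i,p\}$ is admissible exactly when the loop around $p$ lies in $H_1$.

\begin{prop}\label{prop:arcs}
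Let $\phi:G\to G'$ be an isomorphism between large subgroups of braid groups of generic surfaces. Then there are admissible pairs $\{q,r\}$ and $\{q',r'\}$ such that $\phi$ maps the twists of the arcs with ends $q,r$ onto those of the arcs with ends $q',r'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G=\K_n(\Sigma)$, then $n\ge3$ and $G$ is a large subgroup of $\B_{n-1}(\Sigma\setminus\{z_n\})$. So to construct $f$ we may assume that $G$ and $G'$ are large. Take the pairs given by Proposition~\ref{prop:arcs}. Their setwise stabilizers in $G$ and $G'$ correspond under $\phi$.

These stabilizers satisfy the hypotheses of Proposition~\ref{prop:core} with $X=S\cup\{q,r\}$ and $X'=S'\cup\{q',r'\}$. Indeed, for a marked end $z_i$ we can use $G\cap\U_i$, and for an unmarked end $p$ the subgroup of $\U_p$ generated by all $K_{z_ip}$. Hence $\phi$ agrees on $\K_n(\Sigma)$ with the conjugation $f_*$ by some homeomorphism $f$. For $g\in G$, the element $f_*(g)^{-1}\phi(g)$ centralizes $f_*(\K_n(\Sigma))$. By Lemma~\ref{lem:faithful}, $\phi=f_*$ and $f$ is unique.

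Now return to the original markings. The admissible pairs are the edges of a graph with vertex set $\z\cup P$, where $P$ is a set of punctures of $\Sigma$, and $f$ maps it to the graph of $G'$. If $|P|\ge2$, the graph is not complete and $\z$ is the set of vertices adjacent to all others, so $f(\z)=\z'$.

Suppose that the graphs are complete and $f(z_i)\notin\z'$. Then $G$ becomes trivial when all vertices other than $z_i$ are filled in. By normality $G$ is pure and all the $p_j(G)$ die in $\pi_1(\Sigma\cup P)$. So $G=\K_{n+|P|}(\Sigma\cup P)$, the group generated by the admissible twists. If $f(\z)\subsetneq\z'$, the same argument applied to $f^{-1}$ gives the same conclusion.
\end{proof}

The corollaries follow from the theorem and Birman's sequence. For $G=\K_n(\Sigma)$, note that $P$ is empty, so the normalizer of $G$ preserves $\z$.

\section{Proof of Proposition~\ref{prop:core}}
In this section $\pi=\pi_1(X)$, $K=\K_2(X)$ and $V=K/[K,K]$, and primes refer to $X'$. We have $\phi(K)=K'$. Since $\Omega$ is the set of $K$-conjugacy classes of the groups $\langle t_\alpha\rangle$, the map $\phi$ induces an equivariant bijection $\theta:\Omega\to\Omega'$. We choose corresponding base arcs and regard $\theta$ as a bijection $\pi\to\pi'$ with $\theta(1)=1$.

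\subsection{The surface group}
\begin{lem}\label{lem:theta}
After possibly exchanging the names of the marked points of $X'$, the map $\theta$ is an isomorphism. There is a nontrivial $H\lhd\pi$, consisting of products of squares, such that every $u\in\U_i$ with $p_i(u)\in H$ lies in $G$ and satisfies $\phi(u)\in\U_i'$ and $p_i'\phi(u)=\theta(p_i(u))$.
\end{lem}
\begin{proof}
Write $E^{(2)}$ for the subgroup generated by the squares in a group $E$. Let $A_i$ be the permutation group of $\Omega'$ induced by $\phi((G\cap\U_i)^{(2)})$. The groups $A_1,A_2$ are nontrivial and commute. They are normal in the image of $(G')^{(2)}$. The group $(G')^{(2)}$ fixes the marked points, and its image contains nontrivial normal subgroups of both translation groups. The left and right translation groups are each other's centralizers and meet trivially. Applying Lemma~\ref{lem:commute} to each of them, we may assume that $A_1$ consists of left translations and $A_2$ of right translations.

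Take a nontrivial $H\lhd\pi$ contained in both groups $p_i((G\cap\U_i)^{(2)})$. Equivariance and $\theta(1)=1$ give $\theta(hg)=\theta(h)\theta(g)$ and $\theta(gh)=\theta(g)\theta(h)$ for $h\in H$ and $g\in\pi$. Hence $\theta(g^{-1}hg)=\theta(g)^{-1}\theta(h)\theta(g)$. It follows that $\theta(g_1g_2)^{-1}\theta(g_1)\theta(g_2)$ centralizes the nonabelian group $\theta(H)$, and so is trivial. The last assertion follows from Lemma~\ref{lem:faithful}.
\end{proof}

\subsection{Intersections}
The group $V$ has a basis $\{e_g\}_{g\in\pi}$, oriented by the universal cover of $X$. The loops in $H$ and $\theta(H)$ preserve orientation, so $H\times H$ permutes this basis, and similarly for $X'$. Let $u\in\U_1$ and $v\in\U_2$ lie over $a,b\in H$. The class $c(a,b)$ of $[u,v]\in K$ in the coinvariants
\[
V_{\langle a\rangle\times\langle b\rangle}=\Z[\langle a\rangle\backslash\pi/\langle b\rangle]
\]
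depends only on $a$ and $b$. It is a version of Turaev's intersection pairing \cite{Tu}.

To compute it, view $K$ as the fundamental group of the complement in $\mathbb{H}^2\times\mathbb{H}^2$ of the graphs $\{x=gy\}$, whose meridians are the $e_g$. The commutator is the boundary of a square $A\times B$, where the paths $A,B$ lift loops representing $a,b$. Its coefficient at $e_g$ counts the signed intersections of $A$ with $gB$. Suppose that $a$ and $gbg^{-1}$ do not commute. Then the sum over the double coset of $g$ is the algebraic intersection number of the two complete lifts. So in this case:
\begin{itemize}
\item[$(*)$] the coefficient of $c(a,b)$ at $g$ is $\pm1$ if $a$ and $gbg^{-1}$ are hyperbolic with crossing axes, and is $0$ otherwise.
\end{itemize}

The next lemma follows the classical proof of the Dehn--Nielsen--Baer theorem \cite[Chapter~8]{FM}; compare also \cite{Ga}.

\begin{lem}\label{lem:homeo}
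The isomorphism $\theta$ is induced by a homeomorphism $X\to X'$.
\end{lem}
\begin{proof}
The map $\phi$ sends $e_g$ to $\pm e_{\theta(g)}$ and $c(a,b)$ to $c(\theta a,\theta b)$. Every axis of $H$ or of $\theta(H)$ crosses another one. So by $(*)$, $\theta$ preserves hyperbolicity of elements of $H$ and crossing of their axes, in both directions.

Two hyperbolic elements have the same attracting point exactly when they have a common positive power. Hence $a^+\mapsto\theta(a)^+$, for $a\in H$, is a $\theta$-equivariant bijection between dense subsets of the two circles. If $a^+\ne b^+$, then $a^jb^{-j}$ is hyperbolic for large $j$, and the ends of its axis tend to $a^+$ and $b^+$. Thus the bijection preserves linking of pairs, and extends to an equivariant homeomorphism of circles. Its Douady--Earle extension \cite{DE} is a homeomorphism of $\mathbb{H}^2$, natural with respect to all isometries. It descends to the required map.
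\end{proof}

\subsection{Innerness}
Isotope this homeomorphism so that it matches the base arcs and induces exactly $\theta$, and use it to identify $X'$ with $X$. Now $\theta$ is the identity, so $d(g)=\phi(g)g^{-1}$ lies in $K$ for all $g\in G$ by Lemma~\ref{lem:faithful}.

In particular $\phi$ fixes every $c(a,b)$. Since $\phi(e_g)=\pm e_g$, and by $(*)$ each $g$ occurs in some $c(a,b)$, the map $\phi$ is the identity on $V$. After a conjugation by an element of $K$, it fixes the twist $t$ of the base arc. We finish by descending the lower central series $\gamma_cK$, a filtration used in related settings in \cite{GP,Mo}.

\begin{lem}\label{lem:H1}
$H^1(H\times H;V^{\otimes c})=0$ for all $c\ge1$.
\end{lem}
\begin{proof}
Choose $a,b\in H$ whose axes cover different closed geodesics. Then $\langle a\rangle\times\langle b\rangle\simeq\Z^2$ acts freely on $\pi$, so $V^{\otimes c}$ is a free $\Z[\Z^2]$-module and has no first cohomology. Thus any cocycle can be normalized to vanish on $(a,1)$ and $(1,b)$. Its value on $(1,h)$ is then fixed by $(a,1)$, and so is zero. The same holds for $(h,1)$.
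\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $L=\iota^{-1}(H\times H)\subset G$. The quotient $\gamma_cK/\gamma_{c+1}K$ is the group of Lie elements in $V^{\otimes c}$. For $c\ge2$ these vanish in $\operatorname{Sym}^cV$. The stabilizer of $e_g$ in $H\times H$ has infinite orbits on all basis elements of $V^{\otimes c}$ other than $e_g^{\otimes c}$, because centralizers in $\pi$ are cyclic.

Suppose that $d(L)\subset\gamma_cK$. Modulo $\gamma_{c+1}K$, the map $d$ is a cocycle $\bar d:L\to V^{\otimes c}$, and it restricts on $K$ to an equivariant homomorphism $V\to V^{\otimes c}$. We have seen that this restriction is zero if $c=1$. If $c\ge2$, it sends $e_g$ to a Lie element that is a multiple of $e_g^{\otimes c}$, so again it is zero. By Lemma~\ref{lem:H1}, $\bar d(g)=gw-w$ for some $w\in V^{\otimes c}$.

The centralizer of $t$ in $L$ maps onto the stabilizer of $e_1$. For $g$ in this centralizer, $d(g)\in K$ commutes with $t$, and so lies in $\langle t\rangle$. It follows that $w=\lambda e_1^{\otimes c}$ for some $\lambda\in\Z$. If $c=1$, we make $\lambda=0$ by conjugating $\phi$ by a power of $t$. If $c\ge2$, then $\lambda=0$ because $gw-w$ vanishes in $\operatorname{Sym}^cV$ for all $g$. So $d(L)\subset\gamma_{c+1}K$.

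Since $K$ is residually nilpotent, $\phi$ is the identity on $K$. For any $g\in G$, the element $d(g)$ then centralizes $K$, and so is trivial.
\end{proof}

\section{Proof of Proposition~\ref{prop:arcs} for $n\ge3$}
A {\em triangle} is a $3$-disc, or a $2$-band whose core is peripheral and lies in $H_1$. Every admissible arc lies in a triangle $N$. The group $\PB(N)\simeq\Z\times\mathbf{F}_2$ lies in $G$ and is generated by the twists of the arcs in $N$. Up to inversion these form three conjugacy classes, which are a basis of its abelianization.

\begin{lem}\label{lem:triangle}
Let $N$ be a triangle, $R=\PB(N)$, and let $N'$ be the special patch corresponding to $N$. Then $N'$ is a $3$-disc or a small $2$-band, and $\phi(R)$ is commensurable with $\PB(N')$.
\end{lem}
\begin{proof}
Let $J=G_Y$, where $Y$ is the outside of $N$. The groups $R$ and $J$ are commuting normal subgroups of $\Stab(N)$. By Lemmas~\ref{lem:commute} and~\ref{lem:pieces}, the centralizer of any finite index subgroup of $J$ is commensurable with $R$. Let $R_0,J_0$ be their intersections with a finite index subgroup of $\Stab(N)$ whose image is pure and acts trivially on the inactive pieces of $N'$.

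By the same lemmas, on each active piece of $N'$ one of $\phi(R_0)$, $\phi(J_0)$ acts trivially. Since $R$ is not virtually cyclic, $\phi(R_0)$ acts nontrivially on some piece $Y'$. Then $G'_{Y'}$ commutes with $\phi(J_0)$, and so is virtually contained in $\phi(R)$. As $R$ contains no $\mathbf{F}_2\times\mathbf{F}_2$, the piece $Y'$ is unique. Hence $\phi(R)$ is commensurable with $G'_{Y'}\langle\tau_{N'}\rangle$, and the image $I$ of $G'_{Y'}$ in $\M(Y')$ is finitely generated and virtually free.

Suppose that $Y'$ lies outside $N'$. If two objects can move in $Y'$, namely two marked points or a marked point and the disc $N'$, then a twist about a disc enclosing both and a push of that disc give $\Z^2\subset I$. So either $N'$ is an $n$-disc, or it is a band and $Y'$ has one marked point. Let $\bar Y$ be $\Sigma'$ in the first case, and $Y'$ with its marked point filled in in the second. Then $I$ is normal in $\pi_1(\bar Y)$, and so has finite index. There are three cases.
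\begin{itemize}
\item $N'$ is an $n$-disc. For every $n$-band $N_1\supset N'$, a power of $\tau_{N_1}$ lies in $G'_{Y'}$. It escapes, since it commutes with the twists of all arcs between marked points in $N_1$.
\item $N'$ is a band with connected complement. Then $\chi(\bar Y)<-1$, so $\bar Y$ has infinitely many cores not parallel to $\partial N'$. A power of the push along each lies in $G'_{Y'}$. It escapes, since by \eqref{eq:H} it commutes with a push in $G'$ of a point of $N'$ along a loop that leaves $N'$.
\item $N'$ is a separating annulus. Every nontrivial element of $G'_{Y'}$ escapes, since a point of $N'$ can be pushed around the other side.
\end{itemize}
Each case contradicts the finiteness statement of Lemma~\ref{lem:escape} for $N$.

So $Y'$ is the inside of $N'$. Since $I$ contains no $\Z^2$, the patch $N'$ is a $3$-disc or a $2$-band. The group $G'\cap\PB(N')$ is finitely generated, so it has finite index in $\PB(N')$. If $N'$ is a band, it is small by Lemma~\ref{lem:escape}.
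\end{proof}

\begin{lem}\label{lem:twists}
The patch $N'$ is a triangle, and $\phi$ maps the twists of the arcs in $N$ onto those of the arcs in $N'$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:triangle}, $\phi$ matches the $2$-discs and $1$-bands $N_1$ in $N$ with those in $N'$, and so matches the generators of the groups $Z(N_1)$. Such a generator $x$ is either a half twist or an element of some $\U_i$. In the first case, since $n\ge3$, it has a conjugate $y\ne x$ in $G$ with $xyx=yxy$. In the second case it has none: $y$ would be pure and conjugate to $x$ in $\langle x,y\rangle$, so it would lie in the free group $\U_i$.

Hence half twists correspond to half twists. This proves the lemma when $N'$ is a disc. When $N'$ is a band, it shows that $\phi$ maps the twists of the arcs in $N$ onto the twists and pushes of $\Lambda_k$, where $k$ is the order of the core in $\pi'/H_1'$. By Lemma~\ref{lem:local}, the core is peripheral and $k=1$.
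\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs} for $n\ge3$]
By Lemma~\ref{lem:twists} for $\phi$ and $\phi^{-1}$, we obtain a bijection between admissible arcs that respects triangles. Let $\hat K$ be the pure subgroup generated by their twists. Write $\alpha\perp\beta$ if some arc $\beta_1\ne\alpha$ in $\hat K\beta$ has a twist commuting with $t_\alpha$. Write $\alpha\wedge\beta$ if $\alpha\notin\hat K\beta$ and some arc in $\hat K\beta$ lies in a triangle with $\alpha$. Both relations are preserved by $\phi$.

Arcs homotopic in $\Sigma$ lie in one $\hat K$-orbit, and the complement of an admissible arc carries all of $\pi$. So $\alpha\perp\beta$ exactly when they have no common end. Likewise $\alpha\wedge\beta$ exactly when they have one common end and at most one of the three ends is unmarked.

It follows that two arcs have the same ends if and only if they stand in the same relations to all arcs. Indeed, arcs with different pairs of ends are related to each other, unless the pairs are $\{z_i,p\}$ and $\{z_i,p'\}$, and then an arc from $z_j$ to $p$ distinguishes them. Thus the arcs with ends $z_1,z_2$ are mapped onto the arcs with some given pair of ends.
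\end{proof}

\section{The exceptional case $n=2$}
Let $H_2=\{g:(g,g)\in\iota(G\cap\PB_2(\Sigma))\}\supset H_1$. Let $\C_i$ be the set of cores having a nontrivial power in $H_i$. If $G$ is not pure, then $\iota(G\cap\PB_2(\Sigma))$ contains all $(g,g^{-1})$, so $\C_1=\C_2$.

Let $\mathcal{G}$ be the graph whose vertices are the special patches, two being adjacent when their twists commute. The map $\phi$ induces an isomorphism $\mathcal{G}\to\mathcal{G}'$. The neighbors of a disc are the $2$-bands that contain it and have their cores in $\C_2$. The neighbors of a $2$-band are the discs and special $1$-bands inside it.

For a $2$-band $N$, the pure part of $\Stab(N)$ is $G\cap\PB(N)$. For a disc $D$, the group $\Stab(D)/Z(D)$ is a normal subgroup of $\pi$. It contains $H_2$ with index at most two, and equals $H_2$ if $G$ is pure.

\subsection{A disc sent to a $1$-band}
Say that a patch $N$ {\em splits} if a nontrivial power of $\tau_N$ lies in a nonabelian free subgroup of $G$ that commutes with another one.

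\begin{lem}\label{lem:split}
A disc does not split. If a $1$-band $N$ with core $b\in\C_1$ does not split, then $b$ is small and $G$ is pure. If in addition $b$ is peripheral, then $\C_2=\{b\}$.
\end{lem}
\begin{proof}
A nonabelian free group containing $t_\alpha^k$ moves $\alpha$ to an arc $\beta\ne\alpha$. A finite index subgroup of its centralizer fixes $\alpha\cup\beta$ up to isotopy. This union carries a loop that is essential in $\Sigma$, since a $2$-disc contains only one arc. So that subgroup has cyclic image in $\pi$, and it is solvable.

Let $z_1\in N$. The band splits if there are disjoint essential subsurfaces $W_1\supset N$ and $W_2\ni z_2$, of negative Euler characteristic, with $H_1\cap\pi_1(W_2)\ne1$. Since $\chi(\Sigma)<-1$, there is room for them in each excluded case. If $b$ is not small, let $W_2$ contain a parallel copy of $b$. If $G$ is not pure, any $W_2$ will do by \eqref{eq:H}. If $b$ is peripheral and $b\ne a\in\C_2$, let $W_2$ contain $a$ and use \eqref{eq:H}.
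\end{proof}

\begin{lem}\label{lem:oneband}
If $\phi$ sends a disc to a $1$-band, then Proposition~\ref{prop:arcs} holds for $\phi$.
\end{lem}
\begin{proof}
Let the $1$-band contain $z_1'$ and have core $b'$. By Lemma~\ref{lem:split}, $b'$ is small and $G'$ is pure. Enlarge it to a $2$-band $N'$. This corresponds to a neighbor of the disc, that is, to a $2$-band $N$, with core $b$ say. Since $\Stab(N)$ is finitely generated, $b\in\C_1$, and $b$ is small by Lemma~\ref{lem:escape}. No neighbor of $N'$ splits, so no neighbor of $N$ does, and $G$ is pure.

The groups $Z(\cdot)$ of the neighbors of $N$ and $N'$ generate $\Lambda_k$ and $\Lambda_{k'}$, where $k,k'$ are the orders of $b,b'$ modulo $H_1,H_1'$. Since $\phi$ sends a twist to a push, Lemma~\ref{lem:local} shows that $b$ and $b'$ are peripheral and that $k=k'$. Hence $\C_2=\{b\}$ and $\C_2'=\{b'\}$.

Under $p_2$, the stabilizer of a disc or of a special $1$-band maps onto a nontrivial normal subgroup of $\pi$. This subgroup has infinite index, since otherwise $\C_2$ would contain every core. So these are exactly the vertices with infinitely generated stabilizers. Their groups $Z(\cdot)$ generate $G_0=\iota^{-1}(H_0\times H_0)$, where $H_0=\langle\!\langle b^k\rangle\!\rangle$, and $\phi$ induces an isomorphism $\mathcal{G}/G_0\to\mathcal{G}'/G_0'$.

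Put $Q=\pi/H_0$ and $E=Q/\langle b\rangle$. The orbits of $2$-bands are the points of $E\times E$. We call the other orbits {\em lines}. The $1$-bands give the vertical lines $\{e\}\times E$ and the horizontal lines $E\times\{e\}$. The discs give one line $\ell_g$ for each $g\in Q$, adjacent to the points $(e,ge)$. Call two lines {\em parallel} if they are equal or have no common point. The lines parallel to a vertical line are precisely the vertical lines.

We may assume that $\ell_1$ is sent to a vertical line. The lines parallel to $\ell_1$ are the $\ell_g$ with $g\in B$, where $B$ consists of $1$ and the elements without fixed points in $E$. These are exactly the lines sent to vertical lines. So they are pairwise parallel, which says that $B$ is a subgroup.

Every core other than $b$ has infinite order in $Q$, so its conjugates lie in $B$. They generate $\pi$, so $B=Q$. In particular $b\in B$, whence $k=k'=1$. Thus $\phi$ maps the twists of the arcs from $z_1$ to $z_2$ onto those of the arcs from $z_1'$ to the puncture inside $b'$.
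\end{proof}

\subsection{A disc sent to a $2$-band}
\begin{lem}\label{lem:twoband}
The map $\phi$ does not send a disc to a $2$-band.
\end{lem}
\begin{proof}
Suppose that a disc $D$ is sent to a $2$-band $N'$ with core $a'$.

{\em Step 1: the structure of $H_2$.} If $a'\in\C_1'$, then $\Stab(N')$ is finitely generated and has finitely many orbits of neighbors. But if $\Stab(D)$ is finitely generated, then $H_2$ has finite index, so $\C_2$ is infinite and there are infinitely many orbits. Hence $a'\notin\C_1'$, and $G'$ is pure.

So $\Stab(N')$ is the preimage in $\PB(N')$ of a cyclic group $\langle(k',k')\rangle\subset\Z^2$. If $a'$ is one-sided, moving both points once along the core gives a square root of $\tau_{N'}$. Then $k'$ is even, because $\Stab(D)/Z(D)$ is torsion-free. In all cases $\Stab(N')/Z(N')\simeq\K_2(N')$, and all neighbors of $N'$ are discs.

Apply this to $\phi^{-1}$ and these discs. We find that $G$ is pure, that $\C_1=\emptyset$, and that one-sided cores in $\C_2$ have even order in $Q=\pi/H_2$. The set of $\Stab(D)$-orbits of neighbors of $D$ is $E=\bigsqcup_{a\in\C_2}Q/\langle a\rangle$. The basis of $\K_2(N')$ pulls back to a {\em free basis} $\{a_e^{k_e}\}_{e\in E}$ of $H_2$, where $a_e$ is the based core of a band in the orbit $e$ and $k_e$ is its order in $Q$. By symmetry the same statements hold for $G'$.

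Replace $G$ and $G'$ by the subgroups generated by all the groups $Z(\cdot)$. They are still large, and $\mathcal{G}$ and $H_2$ do not change. Now $\iota(G)\subset H_2\times H_2$.

{\em Step 2: a canonical enlargement.} Let $\Pi\supset H_2$ be the normal closure of $\C_2$ in $\pi$. The graph $\mathcal{G}/G$ is bipartite, with discs on one side and $2$-bands on the other. Two discs lie in one component exactly when their arcs have the same class in $\pi/\Pi$.

Let $\mathfrak{A}$ be the group of automorphisms of $G$ that move each vertex of $\mathcal{G}/G$ by a finite even distance. Then $\phi$ conjugates $\mathfrak{A}$ to $\mathfrak{A}'$. The group $\mathfrak{A}$ contains the conjugations by $\iota^{-1}(\Pi\times\Pi)$. Its elements preserve the discs, so they are induced by homeomorphisms by Proposition~\ref{prop:core}.

The orbits of neighbors of $N'$ are the homotopy classes of arcs in $N'$, which form a copy of $\Z$. The stabilizer of $N'$ in $\mathfrak{A}'$ acts on them by isometries, and pushing one point along the core is a unit translation. So we can identify $E$ with $\Z$ in such a way that the stabilizer of $D$ in $\mathfrak{A}$ acts by isometries and contains a unit translation $\psi$. As $\psi$ is a homeomorphism preserving $H_2$, all $k_e$ have the same value $k$. We now contradict the fact that a generic surface has first Betti number $b_1(\Sigma)\ge3$.

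{\em Step 3: $k\ge2$.} Attach discs equivariantly to the cover of $\Sigma$ with group $H_2$, one along each loop $a_e^{k}$. By Step~1 the result is a contractible $2$-complex. The group $Q$ acts on it, freely except at the centers of the discs. By Smith theory \cite{Br}, an element of prime order has a connected fixed set. Hence $a_e$ fixes no point of $E$ other than $e$.

The push of $D$ along $a_e$ lies in $\mathfrak{A}$, so $a_e$ acts on $E=\Z$ as the reflection in $e$. Thus $\Pi$ has at most two orbits on $E$. These orbits are indexed by $\C_2\times\pi/\Pi$. So $|\C_2|\le2$ and $\pi/\Pi$ is finite, which gives $b_1(\Sigma)\le2$.

{\em Step 4: $k=1$.} Now $\Pi=H_2$, and all cores in $\C_2$ are two-sided. So every essential simple loop in $H_2$ is homotopic to a core $a\in\C_2$, and its class in $H_2/[H_2,H_2]$ is, up to sign, a basis element belonging to $a$.

Suppose that $\C_2$ contains two cores $a\ne b$. If they are disjoint, their band sum is a simple loop in $H_2$ whose class involves two basis elements. If they intersect, the image of $b$ under the Dehn twist about $a$ is a core different from $b$ \cite{St}. It is the product of $b$ and conjugates of $a^{\pm1}$, so its class involves a basis element belonging to $b$. Both are impossible, so $|\C_2|=1$.

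The homeomorphism $\psi^2$ fixes the marked points and preserves the classes of arcs in $\pi/\Pi=Q$, so it acts trivially on $Q$. Thus $Q$ acts freely on $E=\Z$ and commutes with the translation by $2$. It is therefore virtually cyclic, and again $b_1(\Sigma)\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arcs} for $n=2$]
By Lemmas~\ref{lem:oneband} and~\ref{lem:twoband} for $\phi$ and $\phi^{-1}$, we may assume that $\phi$ maps the discs onto the discs. The groups $Z(D)$ of the discs generate the free group $\K_2(\Sigma)$ if $\sigma_1\notin G$. If $\sigma_1\in G$, they generate a large subgroup, which contains $\Z^2$. So both or neither of $G$ and $G'$ contain $\sigma_1$. In either case $\phi$ maps the twists of the arcs from $z_1$ to $z_2$ onto those of the arcs from $z_1'$ to $z_2'$.
\end{proof}

\end{document}
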